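# Quantum dark solitons in the 1D Bose gas: From multi-hole eigenstates to finite-gap solutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that superpositions of $M$-hole eigenstates of the Lieb–Liniger model reproduce the periodic multiple dark solitons of the Gross–Pitaevskii (GP) equation, for every $M$. The particle number $N$ tends to infinity with $cNL$ fixed at any positive value, where $c$ is the coupling constant and $L$ the ring length. We first show that the field operator on multi-hole states is asymptotic in norm to the finite-gap solution, with the angle variables replaced by operators that shift the holes. Gaussian weights then give a complete condensate in any prescribed finite-gap solution. For a suitable width it follows the GP evolution up to any given time of order $o(N)$. Equal weights give instead an explicit average of solutions. For one hole this proves a conjecture of Kaneko, Motegi and Sato. Finally, measuring the particle positions in a single eigenstate reveals a finite-gap density with uniformly random angles.

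## 1. Introduction

At the mean-field level, a repulsive Bose gas on a ring of length $L$ obeys the GP equation
$$i\partial_t\psi=-\partial_x^2\psi+2c|\psi|^2\psi,\qquad c>0.$$
On the line this equation has multiple dark solitons [2]. On the ring their place is taken by the finite-gap solutions [3], whose notches may have different depths and velocities and may collide. The underlying quantum system is the Lieb–Liniger model [4]. Its Bethe eigenstates have uniform density, so one asks which superpositions of them form a given classical solution.

The one-hole excitations have long been known to share the dispersion relation of a dark soliton [5]. Sato et al. obtained a density notch by summing them with equal weights [6], and Gaussian weights were later used to control its depth [7,8]. Solitons also appear in simulated measurements of particle positions [9,10].

Kinjo et al. [1] extended the superpositions to two holes and computed their profiles for $N=20$. They expected the Gaussian sum to approach a mean-field product state for larger $N$ and smaller $c$. They left open the comparison with finite-gap solutions, the dynamics, and the relation to position measurements. Scattering of notches and multi-hole wave packets have since been studied numerically [11,12], and Ref. [12] also gives dispersion-based estimates of lifetimes. Most recently, Kaneko, Motegi and Sato [13] conjectured that the equal-weight one-hole density converges to an average of moving GP solitons. To our knowledge, none of these many-body limits has been proved at nonzero interaction, even for one hole.

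Here we prove them for any number of holes. We measure lengths in units of $L$ and times in units of $L^2$, and let $N\to\infty$ with $g=cNL$ fixed. At fixed density this means $c\propto N^{-2}$, which is the limit of Ref. [13]. The normalized field $\phi=\psi/\sqrt N$ then satisfies
$$i\partial_t\phi=-\partial_x^2\phi+2g|\phi|^2\phi,\qquad \|\phi\|=1. \tag{1}$$

The article is arranged as follows. In §2 we describe the multi-hole states and the finite-gap solutions, and state the published results that we use. In §3 we determine the energy differences (Theorem 1) and the field operator (Theorem 2) on these states. In §4 we obtain the time evolution for general weights (Theorem 3), and apply it to equal weights in §4.2 and Gaussian weights in §4.3. Position measurements are treated in §4.4.

Several of the mathematical ideas have precedents. Bettelheim [14] formally identified the limiting density of Bethe roots with a finite-gap spectrum. The relation between form factors and classical invariant tori has been developed semiclassically for other models [15]. General mean-field theorems [16] propagate a given condensate, but do not say which Bethe states compose it. The linearization in §3.3 is modelled on the loop-equation method of random matrix theory [17].

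## 2. Multi-hole states and multiple dark solitons

### 2.1. Construction of multi-hole states

We set $L=1$ and $H=-\sum_j\partial_{x_j}^2+2c\sum_{j<l}\delta(x_j-x_l)$. Write the Bethe quantum numbers as $I_j=m_j+j-(N+1)/2$, with integers $m_1\le\dots\le m_N$. The Bethe equations take the two equivalent forms
$$k_j+2\sum_l\arctan\frac{k_j-k_l}{c}=2\pi I_j,\qquad k_j-2\pi m_j=2\sum_{l\ne j}\arctan\frac{c}{k_j-k_l}. \tag{2}$$
They have a unique real solution $k_1<\dots<k_N$, which is continuous in $c>0$ [18].

We label it by $\mathbf n=(n_m)_{m\in\mathbb Z}$, where $n_m$ counts the $j$ with $m_j=m$. We write $[\mathbf n]=\sum_m n_m$, and $e_m$ for the unit vectors. Let $|\mathbf n\rangle$ be the normalized positive multiple of
$$\sum_{\sigma\in S_N}\prod_{j>l}\Big(1-\frac{ic\,\mathrm{sgn}(x_j-x_l)}{k_{\sigma_j}-k_{\sigma_l}}\Big)\exp\Big(i\sum_jk_{\sigma_j}x_j\Big). \tag{3}$$
This is the phase convention of the wave function in Ref. [1]. The energy is $E(\mathbf n)=\sum_jk_j^2$, and these states form an orthonormal basis [19].

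Fix a finite set $S\subset\mathbb Z$. We call $\mathbf n$ an *$S$-state* if $n_m=0$ for $m\notin S$. For $S=\{0,\dots,M\}$ the quantum numbers fill $N+M$ consecutive sites except for $M$ holes. Thus $M=1$ gives the yrast states, and $M=2$ gives the two-hole states of Ref. [1].

Put $\hat\phi(x)=\hat\psi(x)/\sqrt N=\sum_q\hat\phi_qe^{2\pi iqx}$. We need three elementary facts.

**(B1) Energy bound.** Multiply the second form of (2) by $k_j-2\pi m_j$ and sum over $j$. This gives
$$\sum_j(k_j-2\pi m_j)^2=2\sum_{j>l}\big[k_j-k_l-2\pi(m_j-m_l)\big]\arctan\frac c{k_j-k_l}\le cN^2 .$$
Hence $E=O(N)$ for $S$-states when $cN$ is bounded. By the Cauchy–Schwarz inequality, every $\Psi$ in their $N$-particle span satisfies
$$\sum_{|q|>q_0}\|\hat\phi_q\Psi\|\le Cq_0^{-1/2}\|\Psi\|. \tag{4}$$
In particular, $\hat\phi(x)$ is bounded on this span, uniformly in $x$ and $N$.

**(B2) Free limit.** Let $c\to0$ at fixed $\mathbf n$. By (B1), $k_j\to2\pi m_j$. Summing (2) over $j>j_0$ shows that $c/(k_j-k_l)\to0$ whenever $j>j_0\ge l$. So $|\mathbf n\rangle$ tends to the usual Fock state with occupation numbers $\mathbf n$.

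**(B3) Reality.** The function (3) and all plane waves are invariant under $\Psi(x)\mapsto\overline{\Psi(-x)}$. Therefore a polynomial in $\hat\phi_q,\hat\phi_q^\dagger$ with real coefficients has real matrix elements between Bethe states.

### 2.2. Finite-gap solutions of the GP equation

For $u\in L^2$ on the ring, let $\Delta(k;u)=\operatorname{tr}T(1)$, where $T(0)=1$ and
$$\partial_xT=\begin{pmatrix}-ik/2&\bar u\\u&ik/2\end{pmatrix}T.$$
We use the following known results [20], written in our normalization.

**(C1)** The zeros of $\Delta^2-4$ are real. With multiplicity they are ordered as $k_m^-\le k_m^+<k_{m+1}^-$. A real $k$ has $|\Delta|<2$ exactly when it lies outside the gaps $G_m=[k_m^-,k_m^+]$. There is a quasimomentum $p(k)$, analytic outside the open gaps, with $2\cos p=\Delta$ and $p(iy)-iy/2\to0$ as $y\to+\infty$. In the band between $G_m$ and $G_{m+1}$ it increases from $m\pi$ to $(m+1)\pi$.

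**(C2)** Let $\Gamma_m$ be disjoint circles centred on the real axis, each enclosing $G_m$ and no other gap. The action $A_m(u)=-\frac1{2\pi i}\oint_{\Gamma_m}p\,dk$ is nonnegative, and vanishes exactly when $G_m$ is a point. The actions determine $\Delta$. Moreover $\sum A_m=\|u\|^2$, and $\sum2\pi mA_m$ is the momentum.

**(C3)** There is a canonical bi-analytic map $u\mapsto z(u)$ from $L^2$ onto $\ell^2$, and from each Sobolev space $H^l$ onto the corresponding weighted sequence space. It satisfies $|z_m|^2=A_m$ and $z_m=u_m+O(\|u\|^2)$, where $u_m$ is the Fourier coefficient. The flow $i\dot u=\delta A_m/\delta\bar u$ multiplies $z_m$ by $e^{-it}$ and fixes the other coordinates. The energy $\int(|u'|^2+|u|^4)$ is an analytic function $h$ of the actions. If finitely many gaps are open, then $h=-\frac1{2\pi i}\oint k^2p\,dk$ over a large circle.

For actions $a$ supported in $S$ we write $\Delta_a$, $p_a$ and $\omega_m(a)=\partial h/\partial a_m$.

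For $f$ uniformly close to $\Delta(\cdot;u)$ on $\Gamma_m$, define
$$\mathcal A_m[f]=-\frac1{2\pi i}\oint_{\Gamma_m}\arccos\frac f2\,dk,$$
with the branch close to $p$. This functional is continuously differentiable, and $\mathcal A_m[\Delta(\cdot;u')]=A_m(u')$ for $u'$ near $u$. Its derivative at $\Delta(\cdot;u)$ is
$$\ell_m(f)=\frac1{2\pi i}\oint_{\Gamma_m}\frac{f}{2\sin p}\,dk. \tag{5}$$

Let $\Sigma=\{\nu\in(0,\infty)^S:\sum\nu_m=1\}$. For $\nu\in\Sigma$ and angles $\theta=(\theta_m)_{m\in S}$, put
$$\tilde\Phi(\theta)=g^{-1/2}z^{-1}\big((\sqrt{g\nu_m}\,e^{i\theta_m})_{m\in S}\big).$$
This is analytic in $(\sqrt g,\nu,\theta)$. At $g=0$ it equals $\sum_m\sqrt{\nu_m}\,e^{i\theta_m+2\pi imx}$.

We now fix the origin of the angles. The antiunitary map $\mathcal Ru(x)=\overline{u(-x)}$ transposes $T(1)$. It therefore preserves the actions and reverses their flows. Hence $\mathcal R\tilde\Phi(\theta)=\tilde\Phi(2\beta-\theta)$, with a unique continuous $\beta(g,\nu)\in\mathbb R^S$ that vanishes at $g=0$. Define
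$$\Phi(x;\nu,\theta)=\tilde\Phi(\theta+\beta)(x)=\sum_{r\in\mathbb Z^S,\ [r]=1}\Phi_r(x;\nu)e^{ir\cdot\theta}. \tag{6}$$
Then $\mathcal R\Phi(\theta)=\Phi(-\theta)$. Only $[r]=1$ occurs, because $\sum A_m$ generates the phase rotation. The $H^1$ norms of the $\Phi_r$ decay faster than any power of $|r|$, uniformly in $\nu\in\Sigma$.

We denote the torus $\{\Phi(\cdot;\nu,\theta)\}_\theta$ by $\mathcal T_{g,\nu}$. The functions
$$\phi(x,t)=\Phi\big(x;\nu,\theta-\omega(g\nu)t\big) \tag{7}$$
are exactly the solutions of (1) whose open gaps are indexed by $S$. For $S=\{0,\dots,M\}$ they are the periodic $M$-fold dark solitons.

### 2.3. The transfer matrix and its classical limit

The quantum transfer matrix is the normal-ordered operator $\hat\tau(k)=\,:\!\Delta(k;\sqrt c\,\hat\psi)\!:$. Its eigenvalue on $|\mathbf n\rangle$ is the entire function [18,21]
$$\Lambda_{\mathbf n}(k)=e^{-ik/2}\prod_j\frac{k-k_j+ic}{k-k_j}+e^{ik/2}\prod_j\frac{k-k_j-ic}{k-k_j}. \tag{8}$$

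Iterating the equation for $T$ gives
$$\Delta(k;\sqrt g\,\phi)=2\cos\frac k2+gD_g(k;\phi),\qquad D_g=\sum_{l\ge1}g^{l-1}\langle\phi^{\otimes l},B_l(k)\phi^{\otimes l}\rangle .$$
The $l$-th term integrates alternating factors $\phi$ and $\bar\phi$ over ordered points. Its symmetrized kernel, and hence $\|B_l(k)\|$, is at most $e^{|k|/2}/(l!)^2$.

By a polynomial we mean a finite sum $b$ of terms $\langle\phi^{\otimes l'},B\phi^{\otimes l}\rangle$ with $B$ bounded. We write $\hat b$ for its normal-ordered quantization in $\hat\phi$. Between sectors with at most $2N$ particles, such a term has norm at most $2^{(l+l')/2}\|B\|$. Wick's theorem gives, in norm [22],
$$\hat b_1\hat b_2=\widehat{b_1b_2}+O(N^{-1}),\qquad N[\hat b_1,\hat b_2]=\widehat{\{b_1,b_2\}}+O(N^{-1}), \tag{9}$$
where $\{b_1,b_2\}=\sum_q(\partial_{\phi_q}b_1\,\partial_{\bar\phi_q}b_2-\partial_{\phi_q}b_2\,\partial_{\bar\phi_q}b_1)$. For fixed $b_2$, the constants grow at most exponentially with the degree of $b_1$. So (9) also holds for $b_1=D_g(k;\cdot)$, with constants $O(e^{|k|/2})$.

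We also use the quantum de Finetti theorem [22,23]. Any sequence of $N$-particle states $\Psi_N$ with kinetic energy $O(N)$ has a subsequence whose $l$-particle density matrices converge in trace norm to $\int|\phi^{\otimes l}\rangle\langle\phi^{\otimes l}|\,d\mu$, for all $l$. Here $\mu$ is a phase-invariant probability measure on the unit sphere of $L^2$. By (9),
$$\|\hat b\Psi_N\|^2\to\int|b|^2\,d\mu . \tag{10}$$
By truncation, this extends to the series $D_g$ and to its brackets with polynomials.

## 3. Multi-hole states in the weak coupling limit

### 3.1. Bethe roots and action variables

Away from the roots, define
$$p_{\mathbf n}(k)=\frac k2-\sum_j\arctan\frac c{k-k_j}.$$
Equation (8) becomes $\Lambda_{\mathbf n}=2\cos p_{\mathbf n}\prod_j(1+c^2/(k-k_j)^2)^{1/2}$. If $c[\mathbf n]$ is bounded and $k$ stays a fixed distance from the roots, then
$$e^{c/4}\Lambda_{\mathbf n}=2\exp\Big[\frac c2\,p_{\mathbf n}'+O(c^3)\Big]\cos p_{\mathbf n}. \tag{11}$$

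**Lemma 1.** *Let $c\to0$ along a sequence of arbitrary Bethe states with $c[\mathbf n]$ bounded. Suppose that $\Lambda_{\mathbf n}\to\Delta(\cdot;u)$ locally uniformly. Then:*

*(a) Each compact subset of $\mathbb C\setminus\bigcup_mG_m$ is eventually free of roots, and $p_{\mathbf n}\to p$ uniformly on it.*

*(b) For each $m$, the roots inside $\Gamma_m$ are eventually exactly those with $m_j=m$.*

*(c) $\mathcal A_m[e^{c/4}\Lambda_{\mathbf n}]=c(n_m+\tfrac12)+O(c^2)$.*

*Proof.* (a) Suppose a subsequence of roots $\kappa$ converges to a point of a band, where $\Delta=2\cos\alpha$ with $0<\alpha<\pi$. Put
$$Q(k)=\prod_j(k-k_j),\qquad q_l=e^{-i(l-1)\kappa/2}\,\frac{Q(\kappa+ilc)}{Q(\kappa+ic)}.$$
Then $q_0=0$ and $q_1=1$, and (8) gives
$$\Lambda_{\mathbf n}(\kappa+ilc)\,q_l=e^{lc/2}q_{l+1}+e^{-lc/2}q_{l-1}.$$
Thus $q_l\to\sin(l\alpha)/\sin\alpha$ for each $l$. Since all roots are real, $|Q(\kappa+iy)|$ increases with $y>0$, and so $|q_l|\ge1$ for all $l\ge1$. This contradicts $\inf_{l\ge1}|\sin l\alpha|=0$.

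It follows that $p_{\mathbf n}$ is locally bounded off the gaps. By (11), any limit has the form $\pm p+2\pi l$. The bound $|p_{\mathbf n}(iy)-iy/2|\le C/y$ forces it to be $p$.

(b) Let $\lambda$ be a point of a band, with $j$ roots to its left. The increasing function
$$Z(\lambda)=\lambda+2\sum_l\arctan\frac{\lambda-k_l}c$$
equals $2p_{\mathbf n}(\lambda)+\pi(2j-[\mathbf n])$ there. Comparing with $Z(k_j)=2\pi I_j$ and $Z(k_{j+1})=2\pi I_{j+1}$, when these roots exist, gives
$$m_j<p_{\mathbf n}(\lambda)/\pi+\tfrac12,\qquad m_{j+1}>p_{\mathbf n}(\lambda)/\pi-\tfrac12 .$$
Use the first inequality where $p=(m+\frac14)\pi$ and the second where $p=(m+\frac34)\pi$. By (a), every point of this band eventually separates the roots with $m_j\le m$ from those with $m_j>m$. Apply this to the two real points of $\Gamma_m$.

(c) By (11), on $\Gamma_m$ we have
$$\arccos(e^{c/4}\Lambda_{\mathbf n}/2)=p_{\mathbf n}-\frac c2(\log\sin p_{\mathbf n})'+O(c^2).$$
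The first term contributes $cn_m$, by (b). The function $\sin^2p=1-\Delta^2/4$ has two zeros inside $\Gamma_m$, so $\sin p_{\mathbf n}$ eventually has winding number one. The second term therefore contributes $c/2$. ∎

### 3.2. Concentration on an invariant torus

Call a sequence of $S$-states *admissible* if $[\mathbf n]=N\to\infty$, $\mathbf n/N\to\nu\in\Sigma$, $c>0$ and $g_N=cN\to g\ge0$. We allow $g=0$ here because it will be needed to determine a sign.

**Lemma 2.** *Along an admissible sequence, $\Lambda_{\mathbf n}\to\Delta_{g\nu}$ locally uniformly, and every de Finetti measure is supported on $\mathcal T_{g,\nu}$.*

*Proof.* The eigenvalue $d_N=(\Lambda_{\mathbf n}-2\cos(k/2))/g_N$ of $\hat D_{g_N}$ is locally bounded in $k$. By Montel's theorem and (B1), we may pass to a subsequence along which $d_N\to d$ and $\mu$ exists. Equation (10) gives $\int|D_g(k;\phi)-d(k)|^2d\mu=0$. So every $\phi\in\operatorname{supp}\mu$ satisfies $D_g(\cdot;\phi)=d$, that is,
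$$\Lambda_{\mathbf n}=\Delta(\cdot;\sqrt{g_N}\,\phi)+o(g_N).$$
Apply Lemma 1(c) with $u=\sqrt g\,\phi$. Since $\mathcal A_m$ is locally Lipschitz and $c=o(g_N)$, we obtain
$$g_N^{-1}A_m(\sqrt{g_N}\,\phi)=n_m/N+o(1)$$
for every $m\in\mathbb Z$. By (C3) this means $\phi\in\mathcal T_{g,\nu}$, also when $g=0$. ∎

### 3.3. Energy differences

**Theorem 1.** *Fix $g>0$ and let $c=g/N$. Consider $S$-states with $N$ or $N-1$ particles and with $\mathbf n/[\mathbf n]$ in a compact subset of $\Sigma$. Uniformly in these states, $\Lambda_{\mathbf n}=\Delta_{c\mathbf n}+O(c)$ on compact sets of $k$. For $[\mathbf n]=N$ and $m\in S$,*
$$E(\mathbf n)-E(\mathbf n-e_m)=\omega_m(c\mathbf n)+O(1/N). \tag{12}$$

*Proof.* By compactness it suffices to treat sequences with $a=c\mathbf n\to a_0=g\nu$. Let $p_0=p_{a_0}$ and $\Gamma=\bigcup_{m\in S}\Gamma_m$, and let $\|\cdot\|$ be the $L^2(\Gamma)$ norm.

*A stability estimate.* Let $f$ be analytic on and outside $\Gamma$, vanish at infinity, and satisfy $\oint_{\Gamma_m}f\,dk=0$ for all $m\in S$. We claim that for every entire function $W$,
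$$\|f\|\le C\|f\sin p_0-W\|. \tag{13}$$

Let $y=\prod_{m\in S}\sqrt{(k-k_m^-)(k-k_m^+)}$. The function $v=\sin p_0/y$ extends analytically and without zeros inside $\Gamma$, since its square does. Write $yf=P+f_-$, where $P$ is a polynomial of degree less than $|S|$ and $f_-$ vanishes at infinity.

Then $f_-$ is the exterior Cauchy integral of $yf$. That integral annihilates $W/v$, so $f_-$ is also the Cauchy integral of $(f\sin p_0-W)/v$. The Cauchy integral is bounded on $L^2(\Gamma)$, and hence $\|f_-\|$ obeys the bound (13).

The period conditions read $\oint_{\Gamma_m}P/y=-\oint_{\Gamma_m}f_-/y$. The map from $P$ to these $|S|$ periods is invertible. Indeed, if they all vanish, the real and imaginary parts of $P$ each have a zero in $|S|$ different gaps, so $P=0$. Thus $P$ obeys the same bound, and (13) follows.

*First order.* By Lemmas 1 and 2, the function $f=p_{\mathbf n}-p_a$ satisfies the hypotheses of (13) and tends to zero on $\Gamma$. Equation (11) gives
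$$\Lambda_{\mathbf n}-\Delta_a=-2\big(\sin p_0+o(1)\big)f+O(c).$$
The left side is entire, so (13) yields $\|f\|=O(c)$. The same holds for slightly smaller circles. Cauchy's formula then gives $f,f'=O(c)$ uniformly on and outside $\Gamma$. The first assertion follows from (11) and the maximum principle.

*Second order.* We can now expand (11) further:
$$e^{c/4}\Lambda_{\mathbf n}-\Delta_a=-2f\sin p_a+c\,p_a'\cos p_a+O(c^2).$$
Subtract the same identity for $\mathbf n-e_m$, whose data we denote by $\tilde a=a-ce_m$ and $\tilde f$. Since $p_a$ is smooth in $a$, the function $(f-\tilde f)\sin p_a$ equals an entire function up to $O(c^2)$. So (13) gives $\|f-\tilde f\|=O(c^2)$.

Finally, $-\frac1{2\pi i}\oint_\Gamma k^2p_{\mathbf n}\,dk=cE(\mathbf n)-c^3[\mathbf n]/3$. With (C3) we obtain
$$c\big(E(\mathbf n)-E(\mathbf n-e_m)\big)=h(a)-h(\tilde a)+O(c^2),$$
which is (12). ∎

### 3.4. Matrix elements between Bethe states

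In this subsection $F$ is a polynomial in finitely many $\phi_q,\bar\phi_q$. We say that $F$ is an *$\varepsilon$-shift by $r\in\mathbb Z^S$* on $\mathcal T_{g,\nu}$ if

- it has real coefficients;
- it satisfies $F(e^{i\alpha}\phi)=e^{i\alpha[r]}F(\phi)$;
- $F(\Phi(\theta))-e^{ir\cdot\theta}$ and its first $\theta$-derivatives are bounded by $\varepsilon$.

Such polynomials exist for all $r$ and $\varepsilon>0$. Projection onto sufficiently many Fourier modes embeds the compact torus in a Euclidean space, where the $C^1$ Weierstrass theorem applies. Next, average over $\alpha$ to obtain the second property. Finally, replace $F$ by $(F+\overline{F\circ\mathcal R})/2$ to obtain the first. Neither step increases the error.

**Lemma 3.** *Along an admissible sequence, let $F$ be an $\varepsilon$-shift by $r$. Then the component of $\hat F|\mathbf n\rangle$ orthogonal to $|\mathbf n-r\rangle$ has norm at most $C_r\varepsilon+o(1)$, where $C_r$ depends only on $r$ and $S$.*

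*Proof.* Take $\ell_m$ from (5) at the actions $g\nu$. For $m\in S$ define
$$\hat j_m=N\ell_m(\hat D_{g_N}).$$
These operators are diagonal in the Bethe basis, with real eigenvalues $j_m(\mathbf n')=c^{-1}\ell_m(\Lambda_{\mathbf n'})+\text{const}$.

On the torus, the limiting symbol $J_m=\ell_m(D_g)$ has the same differential as the action $g^{-1}A_m(\sqrt g\,\phi)$. At $g=0$ both functions equal $|\phi_m|^2$. By (C3), $\{J_m,F\}=i\partial_{\theta_m}F$ on the torus. Hence (9), (10) and Lemma 2 give
$$\limsup\big\|\big(\hat j_m-j_m(\mathbf n)+r_m\big)\hat F|\mathbf n\rangle\big\|\le(1+|r_m|)\varepsilon. \tag{14}$$

We now relate $j_m$ to the quantum numbers. Put $\|f\|_*^2=\int_{\mathbb C}|f|^2e^{-2|k|}\,d^2k$. For entire functions this norm controls the supremum on compact sets. Equation (9) gives $\|[\hat\tau(k),\hat F]\|\le C_F\,c\,e^{|k|/2}$. By completeness of the Bethe basis,
$$\sum_{\mathbf n'}|\langle\mathbf n'|\hat F|\mathbf n\rangle|^2\,\|\Lambda_{\mathbf n'}-\Lambda_{\mathbf n}\|_*^2\le C_F'c^2 .$$
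So the states with $\|\Lambda_{\mathbf n'}-\Lambda_{\mathbf n}\|_*>Rc$ carry weight at most $C_F'/R^2$.

For fixed $R$, Lemma 1 applies to any sequence of the remaining states. Subtract Lemma 1(c) for $\mathbf n'$ and $\mathbf n$, and linearize $\mathcal A_m$. Uniformly over these states, we find
$$j_m(\mathbf n')-j_m(\mathbf n)=n_m'-n_m+o(1).$$

Every contributing state has $[\mathbf n']=N-[r]$, and its occupation numbers outside $S$ are nonnegative. Therefore $\mathbf n'\ne\mathbf n-r$ implies $|n'_m-n_m+r_m|\ge1$ for some $m\in S$. By (14), the total weight off $|\mathbf n-r\rangle$ is at most
$$\varepsilon^2\sum_{m\in S}(1+|r_m|)^2+C_F'/R^2+o(1).$$
Let $N\to\infty$ and then $R\to\infty$. ∎

**Proposition 4.** *Let $c=g/N$ with $g>0$, and consider $S$-states with $[\mathbf n]=N$ and $\mathbf n/N\to\nu\in\Sigma$. If $F(\Phi(\theta))=\sum_rF_re^{ir\cdot\theta}$, then*
$$\Big\|\hat F|\mathbf n\rangle-\sum_rF_r|\mathbf n-r\rangle\Big\|\to0 .$$

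Here and below, labels with a negative entry are omitted.

*Proof.* Fix $r$ and a small $\varepsilon$. The tori depend continuously on the coupling. A partition of unity therefore gives a continuous family $F^\gamma$, $0\le\gamma\le g$, in a finite-dimensional space of polynomials, such that $F^\gamma$ is an $\varepsilon$-shift by $r$ on $\mathcal T_{\gamma,\nu}$. Consider
$$X_N(\gamma)=\langle\mathbf n-r|\widehat{F^\gamma}|\mathbf n\rangle\quad\text{at coupling }c=\gamma/N .$$
By (B3), this is a real continuous function on $(0,g]$.

Apply Lemmas 2 and 3 along an arbitrary convergent sequence $\gamma_N\in(0,g]$. The norm of $\widehat{F^{\gamma_N}}|\mathbf n\rangle$ is within $\varepsilon+o(1)$ of one. It follows that
$$\liminf_N\ \inf_{0<\gamma\le g}|X_N(\gamma)|\ge1-(1+C_r)\varepsilon>0 .$$

By (B2), $X_N(0+)$ is a matrix element between Fock states. As $N\to\infty$ it tends to the $r$-th Fourier coefficient of $F^0$ on $\mathcal T_{0,\nu}$, which is at least $1-\varepsilon$. So for large $N$ the function $X_N$ is positive on all of $(0,g]$. Consequently
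$$\limsup\big\|\widehat{F^g}|\mathbf n\rangle-|\mathbf n-r\rangle\big\|\le(1+2C_r)\varepsilon .$$

For a general $F$, truncate its absolutely convergent Fourier series, and replace each remaining exponential by such a polynomial. The difference is arbitrarily small on the torus. By (10) and Lemma 2, its action on $|\mathbf n\rangle$ is then arbitrarily small in the limit. ∎

### 3.5. The field operator on multi-hole states

A wave packet contains a growing number of eigenstates, so Proposition 4 must be strengthened to a bound in operator norm. For a compact set $\mathcal K\subset\Sigma$, let $\Pi_{\mathcal K}$ project onto the $N$-particle $S$-states with $\mathbf n/N\in\mathcal K$. On these states define
$$\mathcal F(x)|\mathbf n\rangle=\sum_r\Phi_r(x;\mathbf n/N)\,|\mathbf n-r\rangle .$$
This is the classical solution (6) with $e^{i\theta_m}$ replaced by the shift $n_m\to n_m-1$.

**Theorem 2.** *For every $g>0$, every finite $S$ and every compact $\mathcal K\subset\Sigma$, with $c=g/N$,*
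$$\sup_x\big\|\big(\hat\phi(x)-\mathcal F(x)\big)\Pi_{\mathcal K}\big\|\to0\qquad(N\to\infty).$$

*Proof.* By (4) and the $H^1$ decay of $\Phi_r$, it suffices to treat one spatial Fourier mode. Denote the two operators by $\hat F=\hat\phi_q$ and $\mathcal F$, and the coefficients of $\mathcal F$ by $F_r(\nu)$. By a finite covering, we may also assume that $\mathcal K$ lies in a small ball about some $\nu_0$. Take $\hat j=(\hat j_m)_{m\in S}$ from Lemma 3 at $\nu_0$.

Theorem 1 gives $j(\mathbf n)=c^{-1}\ell(\Delta_{c\mathbf n})+\text{const}+O(1)$. Since $\mathcal A_m[\Delta_a]=a_m$, the map $a\mapsto\ell(\Delta_a)$ has the identity as its Jacobian at $g\nu_0$. So, if the ball is small enough, $S$-states with $N$ or $N-1$ particles in the doubled ball satisfy
$$|j(\mathbf n)-j(\mathbf n')-(\mathbf n-\mathbf n')|\le\tfrac12|\mathbf n-\mathbf n'|+C. \tag{15}$$

Choose a smooth function $0\le\chi\le1$ on $\mathbb R^S$ that equals one for $|y|\le1$ and vanishes for $|y|\ge2$. Define $\hat F_R$ and $\mathcal F_R$ by multiplying the $(\mathbf n',\mathbf n)$ matrix elements by $\chi\big((j(\mathbf n')-j(\mathbf n))/R\big)$. Writing $\chi(y)=\int\check\chi(s)e^{is\cdot y}ds$, we have
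$$\hat F_R=\int\check\chi(s)\,e^{is\cdot\hat j/R}\,\hat F\,e^{-is\cdot\hat j/R}\,ds .$$
The commutators $[\hat j_m,\hat F]$ are uniformly bounded by (9), so $\|\hat F_R-\hat F\|\le C/R$. For large fixed $R$ and large $N$, (15) gives
$$\|(\mathcal F_R-\mathcal F)\Pi_{\mathcal K}\|\le\sum_{|r|>R/2}\sup_\nu|F_r(\nu)| .$$
Both bounds tend to zero as $R\to\infty$.

It remains to estimate the vectors $\eta_{\mathbf n}=(\hat F_R-\mathcal F_R)|\mathbf n\rangle$ for fixed $R$. Their norms are at most $\|(\hat F-\mathcal F)|\mathbf n\rangle\|$. This tends to zero uniformly on $\mathcal K$, by Proposition 4 and compactness.

Two of these vectors are orthogonal if $|j(\mathbf n)-j(\mathbf n')|>4R$. By (15), each is therefore orthogonal to all but $C_R$ of the others, with $C_R$ independent of $N$. Hence
$$\|(\hat F_R-\mathcal F_R)\Pi_{\mathcal K}\|^2\le(C_R+1)\max_{\mathbf n}\|\eta_{\mathbf n}\|^2\to0 .$$
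Let $N\to\infty$ and then $R\to\infty$. ∎

## 4. Quantum multiple dark solitons

### 4.1. Construction with general weights

From now on $c=g/N$ with $g>0$ fixed. Let $w$ be an $N$-dependent weight on the $S$-states with $N$ and $N-1$ particles. It is normalized in $\ell^2$ in each sector and extended by zero to other labels. For $N'=N$ and $N'=N-1$, define
$$|N';t\rangle=e^{-iHt}\sum_{[\mathbf n]=N'}w(\mathbf n)\,e^{i\mathbf n\cdot\theta}\,|\mathbf n\rangle . \tag{16}$$
For $S=\{0,\dots,M\}$ the phase is linear in the hole positions, as in Ref. [1]. We assume that the weight varies slowly and avoids the boundary of $\Sigma$:

**(W1)** $\sum_{[\mathbf n]=N-1}|w(\mathbf n+e_m)-w(\mathbf n)|^2\to0$ for each $m\in S$.

**(W2)** For each $\delta>0$, some compact $\mathcal K\subset\Sigma$ eventually carries all but $\delta^2$ of the $N$-particle weight $|w|^2$.

For $\nu=\mathbf n/[\mathbf n]\in\Sigma$, let $\phi_{\mathbf n}(x,t)$ be the solution (7). Put $\phi_{\mathbf n}=0$ if $\nu$ lies on the boundary. Let $\phi_{\hat{\mathbf n}}(x,t)$ be the diagonal operator with these eigenvalues.

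**Theorem 3.** *Assume (W1) and (W2), and let $T_N=o(N)$. Uniformly in $x$, $\theta$ and $|t|\le T_N$,*
$$\big\|\hat\phi(x)|N;t\rangle-\phi_{\hat{\mathbf n}}(x,t)|N-1;t\rangle\big\|\to0 .$$

*Proof.* Restricting $w$ to the set $\mathcal K$ of (W2) causes an error $O(\delta)$, by (B1). We then apply Theorem 2, and keep only finitely many $r$ at the cost of another $O(\delta)$. The coefficient of $|\mathbf n\rangle$, with $[\mathbf n]=N-1$, becomes
$$\sum_r\Phi_r\Big(x;\frac{\mathbf n+r}N\Big)\,(w1_{\mathcal K})(\mathbf n+r)\,e^{i(\mathbf n+r)\cdot\theta-iE(\mathbf n+r)t}.$$

Each $r$ with $[r]=1$ is an alternating sum $e_{m_1}-e_{m_2}+\dots+e_{m_{2l+1}}$. We can therefore pass from $\mathbf n$ to $\mathbf n+r$ in finitely many steps between the two sectors. Condition (W1) gives $w(\cdot+r)-w\to0$ in $\ell^2$. Theorem 1 gives, on the support of the coefficient,
$$\big(E(\mathbf n+r)-E(\mathbf n)\big)t=r\cdot\omega(g\mathbf n/[\mathbf n])\,t+O(T_N/N).$$

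Now remove both cutoffs, using $\sum_r\sup_{x,\nu}|\Phi_r|<\infty$, and sum the series (6). The result is $\phi_{\mathbf n}(x,t)\,w(\mathbf n)\,e^{i\mathbf n\cdot\theta-iE(\mathbf n)t}$, with an $\ell^2$ error $O(\delta)+o(1)$. Since $\delta$ is arbitrary, the theorem follows. ∎

In particular, the one-body density matrix and the matrix element of the field satisfy, with the same uniformity,
$$\rho(x,y;t):=\langle N;t|\hat\phi^\dagger(y)\hat\phi(x)|N;t\rangle=\sum_{[\mathbf n]=N-1}|w(\mathbf n)|^2\phi_{\mathbf n}(x,t)\overline{\phi_{\mathbf n}(y,t)}+o(1), \tag{17}$$
$$\psi_Q(x,t):=\langle N-1;t|\hat\phi(x)|N;t\rangle=\sum_{[\mathbf n]=N-1}|w(\mathbf n)|^2\phi_{\mathbf n}(x,t)+o(1). \tag{18}$$

### 4.2. Quantum states with equal weights

A weight that is constant in each sector satisfies (W1) and (W2). The sum in (17) is then a Riemann sum of mesh $O(1/N)$. On compact subsets of $\Sigma$, its summand has gradient $O(1+|t|)$. We obtain the following.

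**Corollary 1.** *For equal weights, uniformly in $x$, $y$ and $|t|\le T_N=o(N)$,*
$$\rho(x,y;t)=\int_\Sigma\Phi\big(x;\nu,\theta-\omega(g\nu)t\big)\,\overline{\Phi\big(y;\nu,\theta-\omega(g\nu)t\big)}\,d\nu+o(1),$$
*where $d\nu$ is the normalized Lebesgue measure.*

Solutions with different $\nu$ have different actions, so they are not proportional. For $|S|\ge2$ the limiting density matrix at any fixed time therefore has rank greater than one. Equal weights do not produce a complete condensate.

For $S=\{0,1\}$ and $\theta=0$, Corollary 1 is the conjecture of Ref. [13]. To see this, we identify the solutions being averaged.

By (C2), the two angles correspond to phase rotation and translation. So (7) is a travelling wave of momentum $2\pi\nu_1$. It is not a plane wave, since a plane wave has only one open gap. Its density is thus a nonconstant elliptic function of the $\mathrm{sn}^2$ form in Refs. [1,6], whose critical points are nondegenerate.

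At $t=0$ this density is even, because $\mathcal R\Phi(0)=\Phi(0)$. At $g=0$ it equals $1+2\sqrt{\nu_0\nu_1}\cos2\pi x$. By nondegeneracy and continuity in $g$, it has exactly one notch for every $g$, located at $x=1/2$.

A normalized one-notch wave is determined by its momentum, up to translation and phase [13, §2.2]. Our solution is therefore the soliton of Ref. [13] with momentum parameter $s=\nu_1$ and scaled circumference $\sqrt g$. The state used there omits the single term $n_1=N$, which is negligible by (B1). This proves the conjecture both for the initial profile and for its time evolution.

### 4.3. Quantum states with Gaussian weights

Let $\phi(x,t)$ be any finite-gap solution of (1), and read off $S$, $\nu$ and $\theta$ from (7). Fix a positive definite covariance $\mathsf C$ on the hyperplane $\sum_m\xi_m=0$. Choose
$$w(\mathbf n)\propto\exp\Big(-\frac14\,\xi\cdot\mathsf C^{-1}\xi\Big),\qquad\xi=\frac{\mathbf n-[\mathbf n]\nu}{\sigma},\qquad\sigma\to\infty,\quad\frac\sigma N\to0 .$$

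**Corollary 2.** *(a) If $\sigma T_N/N\to0$, then uniformly in $x$ and $|t|\le T_N$,*
$$\big\|\hat\phi(x)|N;t\rangle-\phi(x,t)|N-1;t\rangle\big\|\to0 . \tag{19}$$
*For each $l$, the $l$-particle density matrix of $|N;t\rangle$ approaches that of the product state $\phi(\cdot,t)^{\otimes N}$ in trace norm.*

*(b) For any fixed $s_0$, uniformly in $x$, $y$ and $|t|\le s_0N/\sigma$,*
$$\rho(x,y;t)=\mathbb E\Big[\Phi(x;\nu,\Theta)\overline{\Phi(y;\nu,\Theta)}\Big]+o(1),\qquad\Theta=\theta-\omega(g\nu)t-\frac{g\sigma t}N\,h''(g\nu)\,\xi .$$
*Here $\xi$ is a centred Gaussian vector with covariance $\mathsf C$, and $h''$ is the Hessian of $h$ in the actions indexed by $S$.*

*Proof.* Condition (W1) holds because a step $e_m$ changes $\xi$ by $O(1/\sigma)$. Condition (W2) holds because $\sigma/N\to0$. Under $|w|^2$, the variable $\xi$ converges in law to the stated Gaussian.

For bounded $\xi$ and $|t|\le s_0N/\sigma$, Taylor's formula gives
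$$\omega(g\mathbf n/[\mathbf n])\,t=\omega(g\nu)t+\frac{g\sigma t}N\,h''(g\nu)\,\xi+O(\sigma/N).$$
Inserting this in (17) proves (b). Inserting it in Theorem 3 proves (19).

By (19), the fraction of particles outside the orbital $\phi(\cdot,t)$ tends to zero. The probability that any of $l$ given particles lies outside it is at most $l$ times this fraction. This gives the convergence of the $l$-particle density matrices. ∎

Equation (19) is the characteristic relation of the mean-field product state, which was found to hold only approximately in Ref. [1]. It implies $\psi_Q(x,t)-\phi(x,t)\to0$. It also implies that the difference between density and square amplitude vanishes:
$$\rho(x,x;t)-|\psi_Q(x,t)|^2\to0 .$$
Both limits are uniform in $x$ and hold throughout the collisions of the notches. The quantum notches thus reproduce the depths, velocities and collision shifts of the classical solution.

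The ideal Gaussian widths of Refs. [1,8] correspond to $\sigma\propto N^{1/2}$. With these widths the GP evolution holds for $t\ll N^{1/2}$, and part (b) describes the blurring at $t\sim N^{1/2}$. Narrower packets last longer. Given any $1\le T_N=o(N)$, the choice $\sigma=(N/T_N)^{1/2}$ makes (19) valid up to time $T_N$.

### 4.4. Measurement of particle positions

**Corollary 3.** *Let $\mathbf n$ be $S$-states with $[\mathbf n]=N$ and $\mathbf n/N\to\nu\in\Sigma$. Measure all positions $x_1,\dots,x_N$ in the eigenstate $|\mathbf n\rangle$. Then $N^{-1}\sum_j\delta_{x_j}$ converges in law to $|\Phi(x;\nu,\theta)|^2dx$, with $\theta$ uniformly distributed.*

*Proof.* Proposition 4 gives $\langle\mathbf n|\hat F|\mathbf n\rangle\to F_0$, the average of $F$ over the torus. So the de Finetti measure is the uniform measure on $\mathcal T_{g,\nu}$. For continuous test functions $f$, the joint moments of the bounded variables $N^{-1}\sum_jf(x_j)$ therefore converge to those of $\int f|\Phi|^2dx$. ∎

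The measurements of Ref. [9] and the Gaussian superpositions thus lead to the same family of solutions. A measurement selects the angles at random, while the phases in (16) prescribe them.

## 5. Conclusion

For any number of holes, the occupation numbers between the holes become the classical actions, $A_m=cn_m$, in the limit $N\to\infty$ at fixed $cNL$. The matrix elements of the field become the Fourier coefficients of the finite-gap solution in its angles, and the energy differences become its frequencies.

Every finite-gap solution is consequently realized, as a complete condensate, by an explicit Gaussian sum of multi-hole eigenstates. The correspondence can be maintained up to any time of order $o(N)$. Equal weights give the average in Corollary 1, and a single eigenstate gives the uniform average over one torus.

## 6. Discussion

The results have three limitations. First, $g$ and $S$ are fixed. The thermodynamic limit at fixed $c$ and the strong coupling regime studied in Ref. [12] are not covered. Second, the proof of Theorem 2 uses compactness and gives no rate, so it does not bound the error at $N=20$. Third, agreement with the product state is proved through (19) and the reduced density matrices. We make no claim about closeness in the $N$-particle norm.

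The error in (12) becomes relevant at times of order $N$. Expanding (11) to higher order should give access to that regime, including possible revivals of the notches. The long-time density fluctuations considered in Ref. [13] also remain open.
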